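\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Eisenstein cycles and the addition formula for the tangent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Merel expressed the Eisenstein cycles of the modular curve $X(N)$, for $N$ odd, in terms of Manin symbols. We give a short proof of their theorem. It rests on a four-term formula for the single operator $U_2$ at level $2N$ and on the addition formula for the tangent. The same addition formula turns the boundary of these cycles into a telescoping sum, which yields the explicit form of the Manin--Drinfeld retraction.
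\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge 3$ be an odd integer, let $X(N)$ be the compact modular curve attached to $\Gamma(N)$, and let $\partial_N$ be its set of cusps. (For $N=1$ the homology groups below are zero.) Every class $e\in\HH_1(X(N),\partial_N,\R)$ has the same integrals against holomorphic differentials as a unique class $R(e)\in\HH_1(X(N),\R)$. The kernel $E(N)$ of the retraction $R$ is the space of \emph{Eisenstein cycles}. By the theorem of Manin and Drinfeld \cite{Manin,Drinfeld}, it is defined over $\Q$.

For $r,s\in\mathbf{P}^1(\Q)$, let $\{r,s\}\in\HH_1(X(N),\partial_N,\Z)$ be the class of the geodesic from $r$ to $s$. For $\gamma\in\SL_2(\Z)$, the \emph{Manin symbol} $\xi(\gamma)=\{\gamma0,\gamma\infty\}$ depends only on the image of $\gamma$ in $G=\SL_2(\Z/N\Z)/\{\pm1\}$. These symbols generate the relative homology \cite{Manin}, and the problem is to describe $E(N)$ in terms of them.

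The analogous problem for $X_0(p)$ was solved by Merel \cite{MerelWeil}, by means of periods of Eisenstein series and an auxiliary structure of level $2$. Other curves $X_0(N)$ are treated in \cite{Ban,BK,Kri}. For $X(N)$, the answer was found by Banerjee and Merel \cite{BM}. We regard the elements $P$ of $(\Z/N\Z)^2$ as column vectors. Represent $P$ by integers $(x,y)$ of opposite parity, and put
\[
F(P)=-\frac14\cdot\frac{\cos(\pi x/N)+\cos(\pi y/N)}{\cos(\pi x/N)-\cos(\pi y/N)},
\qquad
\sE_P=\sum_{\gamma\in G}F(\gamma^{-1}P)\,\xi(\gamma).
\]

\begin{theorem}[Banerjee--Merel]\label{main}
Let $P$ be any element of $(\Z/N\Z)^2$.

1) For every odd prime $l\equiv1\pmod N$, one has $T_l(\sE_P)=(l+1)\sE_P$.

2) One has $R(\sE_P)=0$; that is, $\sE_P$ is an Eisenstein cycle.
\end{theorem}

The proof in \cite{BM} begins with 1). It writes $F$ as the finite Fourier transform of a product of Bernoulli functions and establishes a Hecke relation for that product by comparing double Fourier series. It then transfers the relation to $F$ through identities satisfied by Merel's universal Hecke elements $\theta_l$. A later article \cite{BM2} describes the Eisenstein cycles for all subgroups of finite index of $\Gamma(2)$, using Eisenstein series, Kloosterman zeta functions and a bilinear period relation.

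We prove 2) first, and the only Hecke operator that we compute is the one at $2$. Integration over $\sE_P$ reduces to a linear form $\Lambda$, which makes sense on cusp forms of level $2N$. Since $F$ is a product of two tangents, the addition formula gives $\Lambda\circ U_2=2\Lambda$. But $2$ is not an eigenvalue of $U_2$ on cusp forms, so $\Lambda=0$. Part 1) then follows, because an Eisenstein cycle is determined by its boundary. We need nothing beyond the textbook facts recalled in Section~\ref{prelim}.

The second theorem of \cite{BM} also becomes short. Put $P_\infty=(1,0)$ and $P_0=(0,1)$. Let $\phi$ be Euler's function and $D_N^+$ the group of even Dirichlet characters modulo $N$. For $\mu\in(\Z/N\Z)^*$, with odd representative $\mu^0$, and for $\chi\in D_N^+$, put
\[
w(\mu)=\frac{1}{2(1-\cos(\pi\mu^0/N))},
\qquad
L(\chi)=\sum_{\mu\in(\Z/N\Z)^*}\chi(\mu)w(\mu).
\]

\begin{theorem}[Banerjee--Merel]\label{retraction}
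The numbers $L(\chi)$ are nonzero, and for every $\gamma\in G$,
\[
R(\xi(\gamma))=\xi(\gamma)-\sum_{\alpha\in(\Z/N\Z)^*}\ \sum_{\chi\in D_N^+}
\frac{\chi(\alpha)}{N\phi(N)L(\chi)}\,(\sE_{\alpha\gamma P_\infty}-\sE_{\alpha\gamma P_0}).
\]
\end{theorem}

\begin{cor}\label{span}
The cycles $\sE_P$, for $P$ of order $N$, span $E(N)$.
\end{cor}

The constant in Theorem~\ref{retraction} corrects by a factor $2$ the one printed in the arXiv version of \cite{BM}; see Remark~\ref{factor}. Theorem~\ref{main} is proved in Sections~\ref{U2} and~\ref{eigen}, and Theorem~\ref{retraction} in Sections~\ref{bound} and~\ref{retr}.

\section{Acknowledgement of sources}

The function $F$ and the statements above come from \cite{BM}, as does the method of Section~\ref{retr}. Passing to an auxiliary level $2$ is Merel's idea \cite{MerelWeil}. Separating Eisenstein classes from cusp forms by a Hecke eigenvalue goes back to Manin and Drinfeld, and Lemma~\ref{bij} is a classical maximum argument. The way we cut paths in Lemma~\ref{four} is the one behind the usual formula for $T_2$ on Manin symbols \cite{MerelUniv}. Busuioc \cite{Bus} checks Eisenstein relations for Steinberg symbols directly from the formulas for $T_2$ and $T_3$. The operator $U_2-2$ at an auxiliary level $2$ occurs in Lecouturier's study of the supersingular module \cite{Lec}.

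\section{Modular symbols and cusp forms}\label{prelim}

The following facts are standard; see \cite{Manin} and \cite[Chapters 3, 5 and 6]{DS}.

The holomorphic differentials on $X(N)$ are the $f(z)\,dz$, with $f$ in the space $S_2(\Gamma(N))$ of cusp forms of weight $2$. Integration identifies $\HH_1(X(N),\R)$ with $\mathrm{Hom}_\C(S_2(\Gamma(N)),\C)$. The kernel of the boundary map $\delta:\{r,s\}\mapsto(s)-(r)$ is $\HH_1(X(N),\R)$. Hence \emph{an Eisenstein cycle with zero boundary is zero}.

Sending a reduced fraction $a/c$ to $(a,c)$ identifies $\partial_N$ with the set of vectors of order $N$ in $(\Z/N\Z)^2$, taken up to sign. We write $(Q)$ for the cusp attached to $Q$, so that $\delta(\xi(\gamma))=(\gamma P_\infty)-(\gamma P_0)$.

For a prime $l\equiv1\pmod N$, one has $T_l\{r,s\}=\sum_M\{Mr,Ms\}$. Here $M$ runs through representatives of the $l+1$ classes, under left multiplication by $\Gamma(N)$, of integral matrices of determinant $l$ congruent to the identity modulo $N$. The same correspondence acts on holomorphic differentials, and $\int_{T_le}\omega=\int_eT_l\omega$. So $T_l$ preserves $E(N)$.

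Finally, the formula $(U_2g)(z)=\frac12\bigl(g(\frac z2)+g(\frac{z+1}2)\bigr)$ defines an endomorphism of the finite-dimensional space $S_2(\Gamma_1(2N))$.

\section{The Hecke operator at $2$ acting on modular symbols}\label{U2}

Let $\Gamma$ be the group of matrices in $\Gamma_1(N)$ whose upper right entry is even. The map $f(z)\mapsto f(2z)$ identifies $S_2(\Gamma)$ with $S_2(\Gamma_1(2N))$. Under it, $U_2$ becomes the endomorphism $U$ of $S_2(\Gamma)$ given by
\[
(Uf)(z)=\tfrac12\bigl(f(\tfrac z2)+f(\tfrac z2+1)\bigr).
\]

\begin{lemma}\label{bij}
The endomorphism $U-2$ of $S_2(\Gamma)$ is bijective.
\end{lemma}

\begin{proof}
It suffices to prove injectivity. Suppose that $Uf=2f$. The continuous function $h(z)=\mathrm{Im}(z)|f(z)|$ is $\Gamma$-invariant and tends to $0$ at the cusps, so it attains its maximum at some point $z_0$. Moreover $h(z)\le\frac12\bigl(h(\frac z2)+h(\frac z2+1)\bigr)$. Hence the maximum is also attained at $z_0/2$, and by induction at every $z_0/2^k$. These points tend to the cusp $0$, since $\mathrm{Im}(-2^k/z_0)\to\infty$. Therefore $h=0$.
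\end{proof}

Let $A$ be the set of pairs of order $N$ in $(\Z/N\Z)^2$. As $N$ is odd, $\SL_2(\Z)$ maps onto $\SL_2(\Z/2\Z)\times\SL_2(\Z/N\Z)$. So each $(c,d)\in A$ is the reduction of the bottom row of a matrix $\gamma\in\SL_2(\Z)$ \emph{whose two top entries are odd}. For $f\in S_2(\Gamma)$, put
\[
[c,d]_f=\int_{\gamma0}^{\gamma\infty}f(z)\,dz.
\]
This does not depend on $\gamma$. Indeed, if $\gamma$ and $\gamma'$ are two choices, with top rows $(a,b)$ and $(a',b')$, then $\gamma'\gamma^{-1}$ lies in $\Gamma_1(N)$ and its upper right entry $ab'-a'b$ is even.

\begin{lemma}\label{four}
For $f\in S_2(\Gamma)$ and $(c,d)\in A$, one has
\[
[c,d]_{Uf}=\sum_{\eps=\pm1}\bigl([c+\eps d,\,2d]_f+[2c,\,d+\eps c]_f\bigr).
\]
\end{lemma}

\begin{proof}
Choose $\gamma=\mat abcd$ as above. By the definition of $U$,
\[
[c,d]_{Uf}=\int_{b/2d}^{a/2c}f(z)\,dz+\int_{(b+2d)/2d}^{(a+2c)/2c}f(z)\,dz.
\]
Let $\eps$ be the sign for which $a\equiv\eps b\pmod4$. Then $m=(a+\eps b)/2$ is odd, and the matrices
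\[
\begin{pmatrix}m&b\\c+\eps d&2d\end{pmatrix},
\qquad
\begin{pmatrix}a&\eps m\\2c&d+\eps c\end{pmatrix}
\]
have determinant $ad-bc=1$ and odd top entries. Their paths go from $b/2d$ to $m/(c+\eps d)$, and from there to $a/2c$. So the first integral is $[c+\eps d,2d]_f+[2c,d+\eps c]_f$.

The second integral is the first one with $\gamma$ replaced by $\mat{a+2c}{b+2d}cd$. Since $ad-bc=1$ with $a$ and $b$ odd, exactly one of $c$ and $d$ is odd. So the replacement changes exactly one top entry modulo $4$, and turns $\eps$ into $-\eps$.
\end{proof}

\section{The function $F$ and Eisenstein eigenvectors}\label{eigen}

Since $N$ is odd, $t(x)=\tan(\pi x/N)$ defines an odd function $\Z/N\Z\to\R$, which vanishes only at $0$. It satisfies the addition formula
\begin{equation}\label{add}
t(x)+t(y)=t(x+y)\bigl(1-t(x)t(y)\bigr).
\end{equation}
Computing $F(2x,2y)$ with the representatives $2x$ and $2y+N$, we find
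\begin{equation}\label{Ftan}
F(2x,2y)=\frac14\cdot\frac{\cos(2\pi y/N)-\cos(2\pi x/N)}{\cos(2\pi y/N)+\cos(2\pi x/N)}
=\frac14\,t(x+y)\,t(x-y).
\end{equation}

\begin{prop}\label{vanish}
Let $n\in\Z/N\Z$ and put $\tau(x)=t(nx)$. The linear form
\[
\Lambda(f)=\sum_{(c,d)\in A}\tau(d+c)\,\tau(d-c)\,[c,d]_f
\]
is zero on $S_2(\Gamma)$.
\end{prop}

\begin{proof}
Expand $\Lambda(Uf)$ by Lemma~\ref{four}. The substitutions $(u,v)=(c+\eps d,2d)$ and $(u,v)=(2c,d+\eps c)$ have determinant $2$, so they permute $A$. The pair $(d+\eps c,d-\eps c)$ becomes $(\eps u,v-\eps u)$ under the first and $(v,v-\eps u)$ under the second. Since $\tau$ is odd and satisfies \eqref{add}, the coefficient of $[u,v]_f$ in the expansion is
\begin{align*}
\sum_{\eps=\pm1}\bigl(\tau(\eps u)+\tau(v)\bigr)\tau(v-\eps u)
&=\tau(v+u)\,\tau(v-u)\sum_{\eps=\pm1}\bigl(1-\eps\,\tau(u)\tau(v)\bigr)\\
&=2\,\tau(v+u)\,\tau(v-u).
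\end{align*}
Thus $\Lambda\circ(U-2)=0$, and Lemma~\ref{bij} gives $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with 2). The group $\SL_2(\Z)$ acts on $X(N)$ by holomorphic automorphisms, so it preserves $E(N)$. From $g\xi(\gamma)=\xi(g\gamma)$ we get $g\sE_P=\sE_{gP}$. By Euclid's algorithm, and because $N$ is odd, we may therefore assume that $P=(2n,0)$ for some $n\in\Z/N\Z$.

Let $f\in S_2(\Gamma(N))$. The matrix $T=\mat1101$ fixes $\sE_P$. So $\int_{\sE_P}f(z)\,dz$ is unchanged when $f$ is replaced by $\frac1N\sum_{j=0}^{N-1}f(z+j)$, and we may assume that $f\in S_2(\Gamma_1(N))\subset S_2(\Gamma)$. Each $(c,d)\in A$ is the bottom row of $N$ matrices $\gamma\in\SL_2(\Z/N\Z)$. For all of them, $\int_{\xi(\gamma)}f(z)\,dz=[c,d]_f$ and $\gamma^{-1}P=(2nd,-2nc)$. By \eqref{Ftan} and Proposition~\ref{vanish},
\[
\int_{\sE_P}f(z)\,dz=\frac N2\sum_{(c,d)\in A}F(2nd,-2nc)\,[c,d]_f=\frac N8\,\Lambda(f)=0.
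\]

We turn to 1). Let $M$ be one of the $l+1$ matrices defining $T_l$, and let $v\in\Z^2$ be primitive. Either $Mv$ or $Mv/l$ is a primitive integral vector, and this vector is congruent to $v$ modulo $N$. So $Mr$ and $r$ define the same cusp for every $r\in\mathbf{P}^1(\Q)$, whence $\delta\circ T_l=(l+1)\delta$. By 2), $T_l(\sE_P)-(l+1)\sE_P$ is then an Eisenstein cycle with zero boundary. Hence it is zero.
\end{proof}

\section{Boundaries of the Eisenstein cycles}\label{bound}

Let $C\in\Z[\partial_N]$ be the sum of all the cusps.

\begin{prop}\label{boundary}
For $P$ of order $N$, one has
\[
\delta(\sE_P)=N\sum_{\mu\in(\Z/N\Z)^*}w(\mu)\,(\mu^{-1}P)-\frac N2\,C.
\]
\end{prop}

\begin{proof}
The matrix $S=\mat0{-1}10$ satisfies $SP_\infty=P_0$ and $F\circ S=-F$. Therefore
\[
\delta(\sE_P)=2\sum_{\gamma\in G}F(\gamma^{-1}P)\,(\gamma P_\infty).
\]
Fix a cusp $(Q)$, choose $\gamma_0\in\SL_2(\Z/N\Z)$ with $\gamma_0P_\infty=Q$, and write $\gamma_0^{-1}P=(2x,2y)$. The elements $\gamma\in G$ with $(\gamma P_\infty)=(Q)$ are the $\gamma_0T^{-j}$, for $j\in\Z/N\Z$. Put $t_j=t(x+jy)$. By \eqref{Ftan}, the coefficient of $(Q)$ in $\delta(\sE_P)$ is
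\[
2\sum_{j\in\Z/N\Z}F(2x+2jy,2y)=\frac12\sum_{j\in\Z/N\Z}t_{j+1}t_{j-1}.
\]

If $y\ne0$, then \eqref{add} gives $t_{j+1}t_{j-1}=(t_{j+1}-t_{j-1})/t(2y)-1$. The sum telescopes, and the coefficient is $-N/2$.

The case $y=0$ occurs exactly when $P=\mu Q$ for a unit $\mu$. The coefficient is then $2NF(\mu,0)=2Nw(\mu)-N/2$, as one sees with the representatives $(\mu^0,0)$. Since $\mu$ and $-\mu$ give the same cusp and $w$ is even, the formula follows.
\end{proof}

\section{The formula for the retraction}\label{retr}

\begin{proof}[Proof of Theorem~\ref{retraction} and Corollary~\ref{span}]
The expansion $\pi^2/\sin^2(\pi x)=\sum_{k\in\Z}(x+k)^{-2}$ at $x=\mu^0/2N$ gives
\[
w(\mu)=\frac{N^2}{\pi^2}\sum_{k\equiv\mu^0\ (\mathrm{mod}\ 2N)}\frac1{k^2},
\qquad\text{hence}\qquad
L(\chi)=\frac{2N^2}{\pi^2}\sum_{k\ge1,\ k\text{ odd}}\frac{\chi(k)}{k^2}.
\]
This is nonzero, because $\sum_{k\ge3}k^{-2}<1$.

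For $P$ of order $N$, put
\[
Z(P)=\sum_{\alpha\in(\Z/N\Z)^*}\ \sum_{\chi\in D_N^+}\frac{\chi(\alpha)}{N\phi(N)L(\chi)}\,\sE_{\alpha P}.
\]
The coefficient of each $\sE_{\alpha P}$ is real, by the symmetry $\chi\mapsto\bar\chi$. So $Z(P)\in E(N)$ by Theorem~\ref{main}. Apply Proposition~\ref{boundary} and substitute $\alpha=\beta\mu$. The sum over $\mu$ cancels $L(\chi)$, and the orthogonality of characters gives
\[
\delta(Z(P))=\frac1{\phi(N)}\sum_{\beta\in(\Z/N\Z)^*}\ \sum_{\chi\in D_N^+}\chi(\beta)\,(\beta P)+\kappa C=(P)+\kappa C,
\]
with $\kappa$ independent of $P$. Thus $\xi(\gamma)-Z(\gamma P_\infty)+Z(\gamma P_0)$ has zero boundary, and it has the same integrals as $\xi(\gamma)$. It is therefore $R(\xi(\gamma))$, which proves the theorem.

The space $E(N)$ is the image of $1-R$, so it is spanned by the classes $\xi(\gamma)-R(\xi(\gamma))$. This proves the corollary.
\end{proof}

\begin{remark}\label{factor}
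The arXiv version of \cite{BM} has $2N\phi(N)$ in place of $N\phi(N)$ in Theorem~\ref{retraction}, and $2N\sum_\mu w(\mu)(\mu P)$ as the first term of Proposition~\ref{boundary}. The constant $2N\phi(N)$ is the right one if $\sE_P$ is defined by summing over $\SL_2(\Z/N\Z)$ instead of $G$. The case $N=3$ gives a direct check. There $F(\pm1,0)=-F(0,\pm1)=3/4$, and $F$ is zero elsewhere, so $\delta(\sE_P)=6(P)-\frac32C$ for $P\neq0$. The only even character is the trivial one, and $L(1)=2$. The double sum in Theorem~\ref{retraction} is thus $\frac16(\sE_{\gamma P_\infty}-\sE_{\gamma P_0})$, whose boundary is $\delta(\xi(\gamma))$, as it must be.
\end{remark}

\end{document}
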